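\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\A{{\mathbf A}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\ta{\widetilde{\alpha}}
\def\DB{\underline{\Omega}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[The Du Bois complex and the Bernstein-Sato equation]
{The Du Bois complex of a hypersurface and the Bernstein-Sato equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Musta\c{t}\u{a}, Olano, Popa, and Witaszek:
if a hypersurface $Z$ has minimal exponent at least $p+1$, then
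$\Omega_Z^p\to\DB_Z^p$ is a quasi-isomorphism. The proof combines the functional
equation defining the Bernstein-Sato polynomial with the Akizuki-Nakano type
vanishing theorems on a log resolution. It uses no Hodge modules, no
$V$-filtration, and no bound on the dimension of the singular locus.
\end{abstract}

\maketitle

\section{Introduction}

In the Hodge theory of a singular complex variety $Z$, the role of differential
forms is played by the shifted graded pieces $\DB_Z^p$ of the Du Bois complex
\cite{DB}. These receive canonical morphisms from the sheaves $\Omega_Z^p$ of
K\"ahler differentials, and the range in which the morphisms are isomorphisms
measures how mild the singularities are. For a hypersurface, this range is
governed by the \emph{minimal exponent} $\ta(Z)$, which is read off from the
roots of the Bernstein-Sato polynomial. Our purpose is to obtain the isomorphisms
directly from the functional equation that defines this polynomial.

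\smallskip
\noindent
{\bf The comparison theorem.}
Let $Z$ be a reduced hypersurface in a smooth, irreducible complex algebraic
variety $X$ of dimension $n$. The following result is due to Musta\c{t}\u{a},
Olano, Popa, and Witaszek \cite[Theorem~1.1]{MOPW}; the case $p=0$ goes back to
Saito.

\begin{thm}\label{main}
For every integer $p$ with $0\leq p\leq\ta(Z)-1$, the canonical morphism
$\Omega_Z^p\to\DB_Z^p$ is a quasi-isomorphism.
\end{thm}

\noindent
{\bf Earlier proofs.}
The simplest proof we know of in the literature is that of Jung, Kim, Saito, and
Yoon \cite[Section~2]{JKSY}, who also established the converse. It replaces the
depth computations of \cite{MOPW} by the acyclicity of a Koszul complex. Both
proofs rest on three substantial results:
\begin{enumerate}
\item[a)] the description of $\DB_Z^p$ by the Hodge filtration on $\cO_X(*Z)$,
which uses Saito's direct image theorem for mixed Hodge modules;
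\item[b)] Saito's theorem \cite{Sai16}, proved with the microlocal $V$-filtration,
that this filtration agrees with the pole order filtration up to level $p$ when
$\ta(Z)\geq p+1$;
\item[c)] the inequality ${\rm codim}_X(Z_{\rm sing})\geq 2\ta(Z)$, which comes
from the theory of the microlocal $b$-function \cite{Sai94}.
\end{enumerate}
The extension to local complete intersections in \cite{MP22} and the approach
through nearby cycles in \cite{CM} also use Hodge modules.

\smallskip
\noindent
{\bf A direct argument.}
We need none of a), b), c), and no theory of $\mathcal D$-modules beyond the
definition of $\ta(Z)$. The case $p=0$ requires no separate treatment. Hodge
theory enters only through Steenbrink's triangle (\ref{triangle}) and the
vanishing (\ref{vanishing}), which hold for every reduced hypersurface and do not
involve the minimal exponent.

If $f$ is an equation for $Z$, we consider on a log resolution the de Rham complex
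twisted by $f^se^{\xi_1x_1+\cdots+\xi_nx_n}$, and the quotient $Q$ of forms with
arbitrary poles by forms with log poles. By a residue computation, every
cohomology class of $Q$ is killed by a polynomial in $s$ with \emph{positive}
roots. By the functional equation, the class of
$$(s-1)\cdots(s-p)\,f^{-p-1}\,dx_1\wedge\cdots\wedge dx_n$$
is killed by a polynomial with \emph{nonpositive} roots when $\ta(Z)\geq p+1$.
This class is therefore zero, and the theorem follows by taking leading terms and
dualizing.

\smallskip
\noindent
{\bf Outline and sources.}
Section~2 states the facts that we quote, and Section~3 contains the proof. Several
of the ideas are borrowed. The dimension count in Lemma~\ref{lem1} is of the kind
used by Kashiwara \cite{Kas}, and it is exploited as in the acyclicity lemma of
Peskine and Szpiro. The homotopy in Lemma~\ref{lem2} is the standard one for
logarithmic connections, see \cite[\S2]{EV}. The form displayed above corresponds,
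up to a sign and a shift of $s$, to the element $\partial_t^p\delta$ in
\cite{Sai16} and \cite{MP20}, and Proposition~\ref{key} is our substitute for b).
Related logarithmic complexes are used to compute the $V$-filtration, within
Saito's theory, in \cite{CM}; see also \cite{DY}. Finally, the idea of dualizing a
truncated Koszul complex comes from \cite{MOPW} and \cite{JKSY}.

\section{Review of the minimal exponent, the Du Bois complex, and log forms}

\subsection{Conventions and notation}
Theorem~\ref{main} is a local statement. We thus assume that $X=\Spec A$, that $Z$
is defined by a nonunit $f\in A$, and that there are $x_1,\ldots,x_n\in A$ whose
differentials form a basis of $\Omega^1_X$. Let $\partial_1,\ldots,\partial_n$ be
the dual basis, and put $f_i=\partial_i(f)$, $dx=dx_1\wedge\cdots\wedge dx_n$, and
$U=X\smallsetminus Z$.

Choose a smooth projective compactification of $X$ and a projective log resolution
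of the closure of $Z$ that is an isomorphism away from this closure. Let
$\mu\colon Y\to X$ be its restriction over $X$. We write
$$\mu^*Z=\sum a_iE_i,\qquad E=\sum E_i,\qquad \cL^j=\Omega_Y^j(\log E),$$
and we omit $\mu^*$ when pulling back functions and forms. Since $Z$ is reduced and
$X$ is normal, every codimension one point of $X$ has a neighborhood over which
$Z$ is smooth and $\mu$ is an isomorphism.

\subsection{Minimal exponent}
The Bernstein-Sato polynomial $b(s)$ of $f$ is the monic polynomial of least
degree for which there is a relation
\begin{equation}\label{functional}
b(s)f^s=\sum_{\beta}c_\beta(s)\,\partial^\beta f^{s+1},\qquad c_\beta(s)\in A[s].
\end{equation}
It factors as $b(s)=(s+1)\widetilde b(s)$, and its roots are rational \cite{Kas}.
By definition, $-\ta(Z)$ is the largest root of $\widetilde b$, with
$\ta(Z)=\infty$ if $\widetilde b=1$.

\subsection{Du Bois complex}
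By \cite[Proposition~3.3]{Ste}, there is an exact triangle
\begin{equation}\label{triangle}
\R\mu_*\cL^p(-E)\longrightarrow\Omega_X^p\longrightarrow\DB_Z^p
\overset{+1}\longrightarrow.
\end{equation}
The first morphism is the identity over $U$. The second is the restriction
$\Omega_X^p\to\Omega_Z^p$ followed by the canonical morphism.

\subsection{Duality and vanishing}
We have $(\cL^j)^\vee\otimes\omega_Y\simeq\cL^{n-j}(-E)$, and $\omega_X$ is
trivial. By Grothendieck duality, $\R{\rm Hom}_A(-,A)$ therefore interchanges
\begin{equation}\label{duality}
\R\Gamma(Y,\cL^j)\qquad\text{and}\qquad\R\Gamma\big(Y,\cL^{n-j}(-E)\big).
\end{equation}
We also use the following form of Akizuki-Nakano vanishing:
\begin{equation}\label{vanishing}
H^i\big(Y,\cL^j(-E)\big)=0\quad\text{and}\quad H^i(Y,\cL^j)=0
\qquad\text{for}\quad i+j>n.
\end{equation}
As $X$ is affine, these are \cite[Theorem~2]{Ste} and \cite[Theorem~32.1]{MP19},
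respectively.

\begin{rmk}
Only classical Hodge theory is involved in (\ref{vanishing}); here is the usual
argument. Replace $X$, $Z$, and $Y$ by their compactifications, and let
$e\in\{0,1\}$. By Serre's theorems, it suffices to show that
$H^i(Y,\cL^j(H'-eE))=0$ for $i+j>n$, where $H'=\mu^*H$ and $H$ is general in a very
ample linear system. Twist the sequence
$$0\to\Omega^j_Y\big(\log(E+H')\big)\to\cL^j(H')\to
\Omega^j_{H'}(\log E|_{H'})(H')\to0$$
by $-eE$. The last term has no $H^i$ by induction on $n$. By Deligne's
degeneration theorem, $H^i$ of the first term is a subquotient of
$H^{i+j}(X\smallsetminus(H\cup Z),\C)$ if $e=0$, and of
$H^{i+j}(X\smallsetminus H,Z\smallsetminus H;\C)$ if $e=1$. These groups vanish,
since an affine variety has no cohomology above its dimension.
\end{rmk}

\section{Proof of the comparison theorem}

Let $R=\C[s,\xi_1,\ldots,\xi_n]=\bigoplus_mR_m$, with the standard grading, and let
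$S=A\otimes R$. Unmarked tensor products in this section are over $\C$. Consider
the closed logarithmic form
$$\theta=s\frac{df}{f}+\sum_{i=1}^n\xi_i\,dx_i.$$
Both $\theta\wedge$ and $d+\theta\wedge$ are differentials on
$\cL^\bullet\otimes R$, placed in degrees $0,\ldots,n$. Fix a finite affine open
cover of $Y$. The two total alternating \v{C}ech complexes have the same underlying
$S$-module $C$, and we denote their differentials by $\delta$ and $\nabla$,
respectively. The first is $S$-linear and the second is $R$-linear. Both extend to
the localization $C_f\supseteq C$, and so act on
$$Q=C_f/C.$$
\emph{Cohomology is taken with respect to $\delta$ unless $\nabla$ is indicated.}
We give cochains with values in $\cL^j\otimes R_m$ the \emph{weight} $m+n-j$. This
grades $C$, $C_f$, and $Q$, so that $\delta$ preserves the weight and
$\nabla-\delta$ lowers it by one.

Note that $C_f$ is a \v{C}ech complex of $\Omega_U^\bullet\otimes R$ on the affine
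variety $U$. It is thus quasi-isomorphic to its subcomplex of global sections,
which is the Koszul complex of the regular sequence $\xi_i+sf_i/f$ in $S_f$. Hence
$H^i(C_f)=0$ for $i\neq n$, and
\begin{equation}\label{action}
H^n(C_f)=A_f[s]\,dx=\bigoplus_{k\geq0}A_f\,e_k,\qquad
e_k=\frac{s^k\,dx}{f^{k+1}},\qquad se_k=fe_{k+1},\quad \xi_ie_k=-f_ie_{k+1}.
\end{equation}
The element $e_k$ has weight $k$.

\begin{lem}\label{lem1}
We have $H^i(Q)=0$ for $i<n$ and $H^i(C)=0$ for $i\neq n$. Moreover, the map
$H^n(C)\to H^n(C_f)$ is injective.
\end{lem}

\begin{proof}
Let $\Sigma\subseteq\Spec S=X\times\A^{n+1}$ be the intersection of the support of
$H^\bullet(C)$ with $(f=0)$. We first show that $\dim\Sigma\leq n$. On
$Y\times\A^{n+1}$, the Koszul complex of $\theta$ is exact wherever $\theta$ is
nonzero as a log form. Since $\mu$ is proper, every closed point of $\Sigma$ can be
written as $(\mu(y),s,\xi)$, with $y\in E$ and $\theta(y,s,\xi)=0$. The residue of
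$\theta$ along a component $E_i$ through $y$ is $a_is$, so $s=0$. It follows that
$\sum\xi_i\,dx_i$ kills the values at $y$ of the logarithmic vector fields, that
is, the tangent space to the stratum of $E$ through $y$.

By generic smoothness and Noetherian induction, each open stratum of $E$ is a
finite union of smooth locally closed subsets $W$, each mapping submersively onto a
smooth locally closed subset $\mu(W)$ of $X$. If $y\in W$, we have just seen that
$\sum\xi_i\,dx_i$ is conormal to $\mu(W)$ at $\mu(y)$. Thus $\Sigma$ lies in a
finite union of conormal bundles inside $(s=0)=T^*X$, and $\dim\Sigma\leq n$. Since
$S$ is regular of dimension $2n+1$, we get
\begin{equation}\label{depth}
H^i_\Sigma(S)=0\qquad\text{for}\quad i\leq n.
\end{equation}

The filtration of $C$ by the degree of forms has quotients
$\R\Gamma(Y,\cL^j)[-j]\otimes R$. By (\ref{vanishing}), these have no cohomology in
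degrees $>n$, so neither does $C$. Again by (\ref{vanishing}), and since $A$ is
regular, $\R\Gamma(Y,\cL^{n-j}(-E))$ is represented by a bounded complex of finite
projective $A$-modules in degrees $\leq j$. By (\ref{duality}), each of the
quotients is then represented by a bounded complex of finite projective $S$-modules
in degrees $\geq0$. Therefore (\ref{depth}) gives $H^i_\Sigma(C)=0$ for $i\leq n$,
and
$$H^i(Q)=H^{i+1}_{(f=0)}(C)=H^{i+1}_\Sigma(C)=0\qquad\text{for}\quad i<n.$$
The remaining assertions follow from the exact sequence $0\to C\to C_f\to Q\to0$.
\end{proof}

\begin{lem}\label{lem2}
Every class in $H^\bullet(Q,\nabla)$ is killed by a nonzero polynomial in $s$ all
of whose roots are positive.
\end{lem}

\begin{proof}
For an effective divisor $B=\sum m_iE_i$, let $C(B)\subseteq C_f$ be the \v{C}ech
complex of $(\cL^\bullet(B)\otimes R,\,d+\theta\wedge)$. Then $Q$ is the direct
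limit of the $C(B)/C$. Removing one component from $B$ at a time, we see that it
suffices to prove the following: if $m_i\geq1$, then multiplication by $a_is-m_i$
is null-homotopic on $\big(\cL^\bullet(B)/\cL^\bullet(B-E_i)\big)\otimes R$.

A homotopy is given by contraction $\iota$ with the residue map
$\cL^1|_{E_i}\to\cO_{E_i}$. Indeed, in local coordinates adapted to $E$ with
$E_i=(y_1=0)$, this is contraction with $\tau=y_1\partial_{y_1}$, and Cartan's
formula gives
$$(d+\theta\wedge)\,\iota+\iota\,(d+\theta\wedge)={\rm Lie}_\tau+\theta(\tau).$$
Now ${\rm Lie}_\tau$ kills the standard basis of $\cL^j$, maps $\cO_Y$ into
$(y_1)$, and multiplies the monomial generator of $\cO_Y(B)$ by $-m_i$. It thus acts
on the quotient as $-m_i$, while $\theta(\tau)\equiv a_is$ modulo $y_1$.
\end{proof}

By Lemma~\ref{lem1}, we may regard $G=H^n(C)=\bigoplus_{k\geq0}G_k$ as a graded
$S$-submodule of (\ref{action}). The next result is the only step that involves the
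minimal exponent.

\begin{prop}\label{key}
For every $k\geq0$ we have $G_k\subseteq Ae_k$, with equality if $\ta(Z)\geq k+1$.
\end{prop}

\begin{proof}
If $\mathfrak p\subset A$ is a prime of height one, then $\mu$ is an isomorphism
near $\mathfrak p$. Hence $G_{\mathfrak p}$ is a quotient of
$\omega_X(Z)_{\mathfrak p}\otimes R$ and is generated by $e_0$. By (\ref{action}),
we have $(G_k)_{\mathfrak p}\subseteq A_{\mathfrak p}e_k$, and the inclusion
follows since $A$ is normal.

Assume now that $\ta(Z)\geq k+1$, and consider the $\nabla$-cocycle
$$u=(s-1)\cdots(s-k)\,f^{-k-1}dx\in C_f^n.$$
We claim that its class in $H^n(Q,\nabla)$ is zero. Let $D_i=\partial_i+sf_i/f$,
acting on $S_f$, so that $\partial_i(gf^s)=D_i(g)f^s$. Put
$T=\sum_i(D_i+\xi_i)(S_f)$. This is an $R$-submodule of $S_f$, and $T\,dx$ consists
of $\nabla$-exact forms. For $h\in S$ and $g\in S_f$, integration by parts reads
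$$hD_i(g)=(D_i+\xi_i)(hg)-\big(\partial_i(h)+\xi_ih\big)g\in T+Sg.$$
By iteration, $S\cdot D^\beta(g)\subseteq T+Sg$ for every $\beta$. Replacing $s$ by
$s-\ell$ in (\ref{functional}) gives
$b(s-\ell)f^{-\ell}=\sum_\beta c_\beta(s-\ell)D^\beta(f^{1-\ell})$, and therefore
$$b(s-\ell)\,Sf^{-\ell}\subseteq T+Sf^{1-\ell}.$$
Applying this for $\ell=k+1,\ldots,1$, and using
$b(s-\ell)=(s-\ell+1)\widetilde b(s-\ell)$, we obtain
$$\Big(s\prod_{\ell=1}^{k+1}\widetilde b(s-\ell)\Big)\,u
=\Big(\prod_{\ell=1}^{k+1}b(s-\ell)\Big)f^{-k-1}dx\in T\,dx+S\,dx.$$
As $S\,dx\subseteq C$, the polynomial on the left kills the class of $u$ in
$H^n(Q,\nabla)$. Its roots are $\leq0$, because those of $\widetilde b$ are
$\leq-k-1$. It is thus coprime to the polynomial given by Lemma~\ref{lem2}, which
proves the claim.

Write $u=\nabla v$ in $Q$, where $v\in Q^{n-1}$ has weights $\leq r$, with
$r\geq k$ as small as possible. Suppose that $r>k$. Since $u$ has weights $\leq k$,
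the weight $r$ component of $v$ satisfies $\delta v_r=0$. By Lemma~\ref{lem1} we
have $v_r=\delta w$, with $w$ of weight $r$, and replacing $v$ by $v-\nabla w$
contradicts the minimality of $r$. Thus $r=k$, and comparing components of weight
$k$ gives $e_k=\delta v_k$ in $Q$. This says that $e_k$ lies in
$\ker\big(H^n(C_f)\to H^n(Q)\big)=G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider the following submodules of
$\Gamma(X,\Omega_X^p)=\Gamma(Y,\Omega_Y^p)$:
$$N=\Gamma\big(Y,\cL^p(-E)\big),\qquad
N'=f\,\Gamma(X,\Omega_X^p)+df\wedge\Gamma(X,\Omega_X^{p-1}).$$
Since $df/f$ is a log form, we have $N'\subseteq N$. Equality holds in codimension
one, where $Z$ is smooth and $\mu$ is an isomorphism. As $N'$ is the kernel of the
surjection onto $\Gamma(Z,\Omega_Z^p)$, the triangle (\ref{triangle}) reduces the
theorem to
\begin{equation}\label{goal}
H^i\big(Y,\cL^p(-E)\big)=0\quad\text{for}\quad i>0,\qquad\text{and}\qquad N=N'.
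\end{equation}

We compute the weight $p$ part of $C\otimes_R^{\mathbf L}\C$ in two ways, where
$\C=R/(s,\xi)$. Since $C$ is a bounded complex of free $R$-modules, it is the
weight $p$ part of $C/(s,\xi)C$, namely $\R\Gamma(Y,\cL^{n-p})[p-n]$. On the other
hand, Lemma~\ref{lem1} gives $C\simeq G[-n]$ in the derived category of graded
$S$-modules. Using the Koszul resolution of $\C$ over $R$, we find
\begin{equation}\label{koszul}
\R\Gamma(Y,\cL^{n-p})\simeq
\big[\,G_0\otimes\wedge^pR_1\to G_1\otimes\wedge^{p-1}R_1\to\cdots\to G_p\,\big],
\end{equation}
with the complex placed in degrees $0,\ldots,p$.

By Proposition~\ref{key}, $G_k$ is free on $e_k$ for $k\leq p$. Identify
$M=A\otimes R_1^\vee$ with $A\epsilon\oplus\Gamma(X,\Omega^1_X)$, so that
$\epsilon,dx_1,\ldots,dx_n$ is the basis dual to $s,\xi_1,\ldots,\xi_n$. By
(\ref{action}), the differential in (\ref{koszul}) is contraction with
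$\eta=f\epsilon-df$. Hence (\ref{duality}) gives
\begin{equation}\label{resolution}
\R\Gamma\big(Y,\cL^p(-E)\big)\simeq
\big[\,A\xrightarrow{\eta\wedge}M\xrightarrow{\eta\wedge}\cdots
\xrightarrow{\eta\wedge}\wedge^pM\,\big],
\end{equation}
in degrees $-p,\ldots,0$. This proves the vanishing in (\ref{goal}), and it gives
an isomorphism $N\simeq\wedge^pM/(\eta\wedge\wedge^{p-1}M)$.

The map $\alpha+\epsilon\wedge\beta\mapsto f\alpha+df\wedge\beta$ sends $\wedge^pM$
onto $N'$ and kills the multiples of $\eta$. We thus obtain an endomorphism
$\varphi$ of the finite torsion-free $A$-module $N$ whose image is $N'$. At a prime
$\mathfrak p$ of height one, $N_{\mathfrak p}$ is free and $\varphi_{\mathfrak p}$
is surjective, hence invertible. Since $A$ is normal, the characteristic polynomial
of $\varphi$ over the fraction field has coefficients in $A$, and its constant term
is a unit. By the Cayley-Hamilton theorem, $\varphi$ is invertible. Therefore
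$N=N'$, which completes the proof.
\end{proof}

We close by noting that two complements to the theorem, proved in
\cite[Section~3]{MOPW}, can also be read off from this argument.

\begin{rmk}
With no hypothesis on $\ta(Z)$, let $c$ be the codimension in $X$ of the closed set
where the local minimal exponent is $<p+1$. For $k\leq p$, the module $Ae_k/G_k$ is
supported on this set by Proposition~\ref{key}, so ${\rm Ext}^m_A(Ae_k/G_k,A)=0$
for $m<c$. Embedding (\ref{koszul}) in the same complex formed with the $Ae_k$, and
dualizing, we get $H^{i+1}(Y,\cL^p(-E))=0$ when $i\geq0$ and $c>i+p+2$. By
(\ref{triangle}), it follows that $\cH^i(\DB_Z^p)=0$ for $1\leq i<c-p-2$.
\end{rmk}

\begin{rmk}
Suppose that $1\leq p\leq\ta(Z)-1$. The complex in (\ref{resolution}) is a free
resolution of $N'$, so $\Omega_Z^p$ has projective dimension at most $p+1$ over
$\cO_X$. If one now invokes the bound ${\rm codim}_X(Z_{\rm sing})\geq2p+2$ of
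\cite[Proposition~1]{JKSY}, which was not used above, then $Z$ is normal and
$\Omega_Z^p$ has depth at least $p+1\geq2$ at every point of $Z_{\rm sing}$. In
particular, $\Omega_Z^p$ is reflexive.
\end{rmk}

\end{document}
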